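\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On conditional independence in symmetric random series and the Markov property of infinitely divisible processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,Y,Z)$ be a symmetric infinitely divisible random vector such that $Y$ has a bounded density. We show that $X$ and $Z$ are conditionally independent given $Y$ only for a trivial reason: a linear change of variables splits the vector into two independent parts. This is proved for real valued $Y$, and in every dimension when there is no Gaussian component. The difficulty is to pass from the sum of a shot noise series to its individual terms, since conditional independence is not inherited by the components of a mixture.

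As an application, we extend Doob's theorem on Gaussian Markov processes. A stationary symmetric infinitely divisible Markov process with a bounded marginal density is, apart from trivial cases, an Ornstein--Uhlenbeck type process or the time reversal of one. In particular, for every $\alpha\in(0,2)$ the right and left Ornstein--Uhlenbeck processes are the only nontrivial stationary symmetric $\alpha$-stable Markov processes. This settles a problem going back to Adler, Cambanis and Samorodnitsky (1990). We also describe the nonstationary ones.
\end{abstract}

\section{Introduction}

Doob's theorem \cite{Doob} singles out the Ornstein--Uhlenbeck process as the only nontrivial stationary Gaussian process on the line with the Markov property. It rests on the fact that conditional independence of Gaussian variables can be read from their covariance matrix.

No such tool is available for symmetric $\alpha$-stable (S$\alpha$S) laws with $\alpha<2$. Their Markov property was studied by Adler, Cambanis and Samorodnitsky \cite{ACS}, who found necessary conditions for $1<\alpha<2$. They applied these to time changed L\'evy motions, scale mixtures of Gaussian processes, moving averages and harmonizable processes. They also exhibited two stationary Markov processes,
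\begin{equation}\label{OU}
\int_{-\infty}^t e^{-\lambda(t-s)}\,M(ds)
\qquad\text{and}\qquad
\int_t^{\infty} e^{-\lambda(s-t)}\,M(ds),
\end{equation}
where $M$ is an S$\alpha$S random measure with Lebesgue control measure. These right and left Ornstein--Uhlenbeck processes have the same law for $\alpha=2$ but not for $\alpha<2$; see also \cite[Section 3.6]{ST}. Their work leaves open whether there are any others, and we know of no later answer.

Several neighboring problems have been solved. Dombry and Eyi-Minko \cite{DE} classified stationary max-stable Markov processes, and Papastathopoulos and Strokorb \cite{PS} studied conditional independence for max-stable vectors. Wolpert and Brown \cite{WB} classified reversible stationary infinitely divisible Markov chains with nonnegative integer values. Engelke, Ivanovs and Th{\o}stesen \cite{EIT} characterized conditional independence of components of a L\'evy process. They condition on whole paths, so that every jump is observed. In our problem only the sum of the jumps is observed, and the jumps may cancel.

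The question can be put in a more general form. Let $X$ and $Z$ be random vectors and $Y$ a real random variable, and consider the conditions:
\begin{itemize}
\item[(i)] $X$ and $Z$ are conditionally independent given $Y$;
\item[(ii)] $X-aY$ is independent of $(Y,Z)$ for some vector $a$, or $Z-bY$ is independent of $(X,Y)$ for some vector $b$.
\end{itemize}
Clearly (ii) implies (i), and the converse holds for Gaussian laws. It fails for general infinitely divisible laws, and even for skewed stable ones; see Remark~\ref{sharp}.

We prove that (i) and (ii) are equivalent for every symmetric infinitely divisible law for which $Y$ has a bounded density, and we give a version for vector valued $Y$ (Theorem~\ref{main}). From this we deduce Doob's theorem for symmetric infinitely divisible processes (Theorem~\ref{stat}) and its nonstationary counterpart (Theorem~\ref{nonstat}). Section~\ref{stable} specializes these results to stable processes and answers the question above.

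Our argument shares its shot noise viewpoint with a method of Basse-O'Connor and Rosi\'nski \cite{BR}. They write a symmetric infinitely divisible process as a series $\sum\varepsilon_jH_j$, freeze the Poisson points $H_j$, and use the random signs $\varepsilon_j$ to transfer a property of the sum to the individual terms; see \cite[Lemmas 2.3 and 3.5]{BR}. The property they consider is path regularity, which passes to the frozen series by Fubini's theorem. Conditional independence does not pass in this way. We use an identity, interpretable through two independent choices of signs for the same points, which expresses the defect of conditional independence as a sum of squares. The duplication of variables behind this identity is due to Ginibre \cite{Gin}, and the resulting inequality has discrete predecessors \cite{RS,Price}; see Remark~\ref{credit}. The main work lies in the case of equality.

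\subsection*{Definitions and notation}
A symmetric infinitely divisible vector $W$ in $\R^N$ satisfies $\E e^{i\ip wW}=e^{-\Psi(w)}$, where
\[
\Psi(w)=\tfrac12Q(w,w)+\int c_w(v)\,\nu(dv),\qquad c_w(v)=1-\cos\ip wv .
\]
Here $Q$ is the covariance form of the Gaussian component and $\nu$ is the symmetric L\'evy measure. We write $S$ for the support of $\nu$, and we identify $w\in\R^N$ with the linear form $\ip w\cdot$. A process is symmetric infinitely divisible if all its finite dimensional distributions are. It is Markov if, for each $t$, the families $\{X_r\}_{r\le t}$ and $\{X_u\}_{u\ge t}$ are conditionally independent given $X_t$.

We shall use the Darmois--Skitovich theorem \cite[Theorem 3.1.1]{KLR}: if two linear forms in independent random variables are independent, then each variable having a nonzero coefficient in both forms is Gaussian, possibly degenerate.

\section{Conditional independence for symmetric infinitely divisible vectors}

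Throughout this section $W=(X,Y,Z)$ is a symmetric infinitely divisible vector in $\R^N=\R^k\times\R^d\times\R^l$, where $k,d,l\ge1$, and $Y$ has a bounded density. No nondegeneracy of $X$ or $Z$ is assumed.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] If $X$ and $Z$ are conditionally independent given $Y$, then there are matrices $A,B$ and a $d\times d$ matrix $\Pi=\Pi^2$ such that every $(x,y,z)\in S$ satisfies
\[
(x-Ay,\ \Pi y)=0\qquad\text{or}\qquad(z-By,\ y-\Pi y)=0.
\]
\item[(ii)] Suppose that $Q=0$ or $d=1$. Then $X$ and $Z$ are conditionally independent given $Y$ if and only if, for some $A$, $B$ and $\Pi=\Pi^2$,
\begin{equation}\label{split}
(X-AY,\ \Pi Y)\quad\text{and}\quad(Z-BY,\ Y-\Pi Y)\quad\text{are independent.}
\end{equation}
\end{itemize}
\end{theorem}

For $d=1$ we have $\Pi\in\{0,1\}$, so \eqref{split} is condition (ii) of the Introduction. The following corollary is an additive counterpart of the result of \cite{PS} on max-stable laws.

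\begin{corollary}\label{none}
If $\nu$ is not carried by the union of two hyperplanes, in particular if it has a nonzero absolutely continuous part, then $X$ and $Z$ are not conditionally independent given $Y$.
\end{corollary}

\begin{proof}
The first coordinates of $x-Ay$ and of $z-By$ are nonzero linear forms. Under conditional independence, Theorem~\ref{main}(i) shows that one of them vanishes at each point of $S$.
\end{proof}

The proof of Theorem~\ref{main} is based on two lemmas. Put
\[
\cX=\R^k\times\R^d\times\{0\},\qquad
\cZ=\{0\}\times\R^d\times\R^l,\qquad
\cY=\cX\cap\cZ\cong\R^d .
\]
Let $\gamma_\delta$ be the $N(0,\delta I)$ density on $\R^d$, and let $C$ bound the density of $Y$. For every $w\in\R^N$,
\[
\int_\cY e^{-\Psi(w+\theta)-\delta|\theta|^2/2}\,d\theta
=(2\pi)^d\,\E\bigl[e^{i\ip wW}\gamma_\delta(Y)\bigr]\le(2\pi)^dC .
\]
Letting $\delta\downarrow0$, we see that
\[
V(w):=\int_\cY e^{-\Psi(w+\theta)}\,d\theta\in(0,\infty).
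\]
By Fourier inversion, the complex measure $\E[e^{i\ip wW};Y\in dy]$ has the continuous density
\begin{equation}\label{fw}
f_w(y)=(2\pi)^{-d}\int_\cY e^{-i\ip\theta y}e^{-\Psi(w+\theta)}\,d\theta .
\end{equation}
Conditional independence of $X$ and $Z$ given $Y$ implies $f_{\xi+\zeta}f_0=f_\xi f_\zeta$ for $\xi\in\cX$ and $\zeta\in\cZ$. This holds almost everywhere, and hence everywhere. At $y=0$ it reads
\begin{equation}\label{CI0}
V(\xi+\zeta)V(0)=V(\xi)V(\zeta),\qquad \xi\in\cX,\ \zeta\in\cZ .
\end{equation}

For $p\in\R^N$ and $n\ge0$ define
\[
\Phi_{p,n}(v_1,\dots,v_n)=\int_\cY e^{-2\Psi(p+\theta)}\prod_{j=1}^n c_{p+\theta}(v_j)\,d\theta .
\]
By dominated convergence, $\Phi_{p,n}$ is continuous. For $n=0$ it is a constant, and its integral against $\nu^{\otimes0}$ is understood to be that constant.

\begin{lemma}\label{squares}
For all $\xi,\zeta\in\R^N$,
\begin{multline}\label{sos}
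V(2\xi+2\zeta)V(0)+V(2\xi-2\zeta)V(0)-2V(2\xi)V(2\zeta)\\
=2^d\sum_{n=0}^\infty\frac{2^n}{n!}\int\bigl(\Phi_{\xi+\zeta,n}-\Phi_{\xi-\zeta,n}\bigr)^2\,d\nu^{\otimes n}.
\end{multline}
\end{lemma}

\begin{proof}
Let $\{H_j\}$ be the points of a Poisson process with intensity $2\nu$, and let $\{\varepsilon_j\}$ be independent random signs. Given the points, the series $\sum\varepsilon_jH_j$ has characteristic function $\prod_j\cos\ip w{H_j}$. Put
\[
\chi(w)=e^{-Q(w,w)}\prod_j\cos\ip w{H_j},\qquad K(p,q)=\E[\chi(p)\chi(q)].
\]
Thus $K$ corresponds to two independent choices of signs for the same points. The exponential formula for Poisson processes gives
\[
K(p,q)=\exp\Bigl\{-Q(p,p)-Q(q,q)-2\int(c_p+c_q-c_pc_q)\,d\nu\Bigr\}.
\]
Since $c_{p+q}+c_{p-q}=2(c_p+c_q-c_pc_q)$, this can be written in two ways:
\begin{equation}\label{K}
e^{-\Psi(p+q)-\Psi(p-q)}=K(p,q)
=e^{-2\Psi(p)-2\Psi(q)}\sum_{n=0}^\infty\frac{2^n}{n!}\Bigl(\int c_pc_q\,d\nu\Bigr)^n .
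\end{equation}
Replace $(p,q)$ by $(p+\theta,q+\theta')$ and integrate over $\theta,\theta'\in\cY$. On the left we change variables to $(\theta+\theta',\theta-\theta')$, with Jacobian $2^d$. On the right all terms are nonnegative, so Tonelli's theorem applies. We obtain
\[
V(p+q)V(p-q)=2^d\sum_{n=0}^\infty\frac{2^n}{n!}\int\Phi_{p,n}\Phi_{q,n}\,d\nu^{\otimes n}<\infty .
\]
Now take $p=\xi+\zeta$ and $q=\xi-\zeta$, and combine this formula for the pairs $(p,p)$, $(q,q)$ and $(p,q)$.
\end{proof}

The $n$th summand in \eqref{sos} tests $n$ individual terms $v_1,\dots,v_n$ of the series. The next lemma draws the consequences of the vanishing of all the summands.

\begin{lemma}\label{forms}
If \eqref{CI0} holds, then $S=S_1\cup S_2$ for some sets $S_1,S_2$ such that
\begin{equation}\label{W12}
\R^N=\cW_1+\cW_2,\qquad\text{where}\quad
\cW_1=\cX\cap S_2^\perp,\quad \cW_2=\cZ\cap S_1^\perp .
\end{equation}
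\end{lemma}

\begin{proof}
\emph{Step 1: Almost every form splits modulo $\pi$.}
Let $\mathcal G$ be the set of all $w\in\R^N$ that can be written as $w=\xi+\zeta$ with
\begin{equation}\label{sinsin}
\xi\in\cX,\qquad\zeta\in\cZ,\qquad \sin\ip\xi v\,\sin\ip\zeta v=0\quad\text{for all }v\in S.
\end{equation}
It is a linear image of a closed set, hence $\sigma$-compact. We claim that its complement has Lebesgue measure zero.

Fix $\xi_0\in\R^k\times\{0\}\times\{0\}$ and $\zeta_0\in\{0\}\times\{0\}\times\R^l$, and put $p=\xi_0+\zeta_0$, $q=\xi_0-\zeta_0$. The function $V$ is even, so \eqref{CI0} shows that the left side of \eqref{sos} vanishes for $(\xi_0,\zeta_0)$. Therefore $\Phi_{p,n}=\Phi_{q,n}$ holds $\nu^{\otimes n}$-a.e. for every $n$, and by continuity it holds everywhere on $S^n$.

Choose a countable dense subset $D$ of $S$, and define a continuous map $J:\R^N\to[0,2]^D$ by $J(w)=(c_w(v))_{v\in D}$. Let $\mu_p$ be the image of the finite measure $e^{-2\Psi(p+\theta)}d\theta$ on $\cY$ under $\theta\mapsto J(p+\theta)$, and define $\mu_q$ in the same way. The moments of $\mu_p$ and $\mu_q$ are the values of $\Phi_{p,n}$ and $\Phi_{q,n}$ on $D^n$. By the Stone--Weierstrass theorem, $\mu_p=\mu_q$.

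In particular, $\mu_p$ is carried by the $\sigma$-compact set $J(q+\cY)$. Since $e^{-2\Psi}>0$, for almost every $\theta\in\cY$ there is $\theta'\in\cY$ such that
\[
\cos\ip{p+\theta}v=\cos\ip{q+\theta'}v
\]
for all $v\in D$, and hence for all $v\in S$. Set
\[
\xi=\xi_0+\tfrac12(\theta+\theta'),\qquad \zeta=\zeta_0+\tfrac12(\theta-\theta').
\]
Then $\xi+\zeta=p+\theta$ and $\xi-\zeta=q+\theta'$, and the equality of the cosines is \eqref{sinsin}. Thus $p+\theta\in\mathcal G$ for almost every $\theta$. The claim follows from Fubini's theorem.

\emph{Step 2: One splitting serves many forms.}
Let $v_1,\dots,v_r\in S$ be a basis of $L=\operatorname{span}S$. If $w=\xi+\zeta$ satisfies \eqref{sinsin}, then
\[
\ip\xi{v_i}=\delta_i\ip w{v_i}+\pi n_i,\qquad i=1,\dots,r,
\]
for some $\delta_i\in\{0,1\}$ and $n_i\in\Z$. There are countably many choices of $(\delta_i,n_i)_{i\le r}$, so one of them occurs for all $w$ in a set $\mathcal G_0$ of positive measure. Define linear maps $P:L\to L$ and $\ell:L\to\R$ by $Pv_i=\delta_iv_i$ and $\ell(v_i)=\pi n_i$. For $w\in\mathcal G_0$, the corresponding $\xi$ satisfies
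\begin{equation}\label{affine}
\xi\in\cX,\qquad w-\xi\in\cZ,\qquad \ip\xi v=\ip w{Pv}+\ell(v)\quad\text{for all }v\in L .
\end{equation}
Fix $v\in S$. By \eqref{sinsin},
\[
\sin\bigl(\ip w{Pv}+\ell(v)\bigr)\,\sin\bigl(\ip w{v-Pv}-\ell(v)\bigr)=0,\qquad w\in\mathcal G_0 .
\]
If both $Pv$ and $v-Pv$ were nonzero, $\mathcal G_0$ would lie in a countable union of affine hyperplanes, which is impossible. Hence $S$ is the union of
\[
S_1=\{v\in S:Pv=v\}\qquad\text{and}\qquad S_2=\{v\in S:Pv=0\}.
\]

\emph{Step 3: It serves all forms.}
The set of $w$ for which \eqref{affine} has a solution $\xi$ is an affine subspace containing $\mathcal G_0$, so it equals $\R^N$. Subtracting a solution for $w=0$ from a solution for a given $w$, we find $\xi\in\cX$ with $w-\xi\in\cZ$ and $\ip\xi v=\ip w{Pv}$ on $L$. Then $\xi$ vanishes on $S_2$ and $w-\xi$ vanishes on $S_1$. This proves \eqref{W12}.
\end{proof}

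\begin{proof}[Proof of Theorem~\ref{main}]
(i): Conditional independence gives \eqref{CI0}, and hence \eqref{W12}. Write $w=\xi+\zeta$ with $\xi\in\cW_1$ and $\zeta\in\cW_2$. If $w\in\cX$, then $\zeta\in\cX\cap\cZ=\cY$. Similarly, $w\in\cZ$ implies $\xi\in\cY$. Therefore
\begin{equation}\label{three}
\cX=\cW_1+\cY,\qquad \cZ=\cW_2+\cY,\qquad \cY=(\cY\cap\cW_1)+(\cY\cap\cW_2).
\end{equation}
The first two relations give matrices $A$ and $B$ such that the coordinates of $x-Ay$, as linear forms in $(x,y,z)$, belong to $\cW_1$, and those of $z-By$ belong to $\cW_2$. By the third, there is a projection of $\cY$ with range $\cY\cap\cW_1$ and kernel contained in $\cW_2$. Let $\Pi$ be its transpose. Then the coordinates of $\Pi y$ belong to $\cW_1$, and those of $y-\Pi y$ belong to $\cW_2$. Since $\cW_1$ vanishes on $S_2$ and $\cW_2$ vanishes on $S_1$, (i) follows.

(ii): Suppose that \eqref{split} holds. The variables $\Pi Y$ and $Y-\Pi Y$ together generate $\sigma(Y)$, so the conditional law of $(X-AY,Z-BY)$ given $Y$ is a product measure. Hence $X$ and $Z$ are conditionally independent.

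Conversely, assume conditional independence and keep the notation of (i). At each point of $S$, either all forms in $\cW_1$ or all forms in $\cW_2$ vanish. Thus
\begin{equation}\label{add}
\Psi(\xi+\zeta)=\Psi(\xi)+\Psi(\zeta)+Q(\xi,\zeta),\qquad\xi\in\cW_1,\ \zeta\in\cW_2 .
\end{equation}
If $Q=0$, this proves \eqref{split}.

Now let $d=1$, and let $\theta_0$ be the form $(x,y,z)\mapsto y$. By \eqref{three}, $\theta_0$ belongs to $\cW_1$ or to $\cW_2$. Interchanging $X$ and $Z$ if necessary, we may assume that $\theta_0\in\cW_1$, so that $\cW_1=\cX$. We shall use the following elementary fact:
\begin{equation}\label{fact}
\parbox{0.82\textwidth}{a random element that is independent of $Y$, and conditionally independent of $U$ given $Y$, is independent of $(Y,U)$.}
\end{equation}

If $Q(\theta_0,\zeta)=0$ for all $\zeta\in\cW_2$, then $Z-BY$ is independent of $Y$ by \eqref{add}. By \eqref{fact} it is independent of $(X,Y)$, and \eqref{split} holds with $\Pi=1$.

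Otherwise, fix $\zeta\in\cW_2$ with $\beta=Q(\theta_0,\zeta)\ne0$. Then $Q(\theta_0,\theta_0)>0$, so the integrand in \eqref{fw} has Gaussian decay and every $f_w$ extends to an entire function. For $\xi\in\cX$ and $t\in\R$, \eqref{fw} and \eqref{add} give
\[
f_{\xi+t\zeta}(0)=e^{-\Psi(t\zeta)-tQ(\xi,\zeta)}f_\xi(-it\beta).
\]
We use this for $\xi$ and for $0$ in the identity $f_{\xi+t\zeta}(0)f_0(0)=f_\xi(0)f_{t\zeta}(0)$, which is \eqref{CI0}. It follows that
\[
f_\xi(y)=\frac{f_\xi(0)}{f_0(0)}\,e^{iyQ(\xi,\zeta)/\beta}f_0(y)
\]
for all purely imaginary $y$, and by analyticity for all real $y$. Hence, for every $\xi\in\cX$,
\[
\E\bigl[\exp\{i\ip\xi W-iYQ(\xi,\zeta)/\beta\}\,\big|\,Y\bigr]\quad\text{is a.s. constant.}
\]
Since $Q(\xi,\zeta)$ is linear in $\xi$, there is $A'\in\R^k$ such that $X-A'Y$ is independent of $Y$. By \eqref{fact} it is independent of $(Y,Z)$, and \eqref{split} holds with $A'$ in place of $A$ and $\Pi=0$.
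\end{proof}

\begin{remark}\label{sharp}
Neither symmetry nor the assumption on the density can simply be omitted.

Let $Y$ be a positive strictly $\alpha$-stable variable, $\alpha<1$, and let $C^1,C^2$ be symmetric Cauchy processes, all three independent. Put $X=C^1_Y$ and $Z=C^2_Y$. Then $(X,Y,Z)$ is strictly $\alpha$-stable, and $X$ and $Z$ are conditionally independent given $Y$. However, for every $a$ the conditional law of $X-aY$ is Cauchy with scale proportional to $Y$, and the same is true of $Z-aY$. Thus \eqref{split} fails.

Next, let $X$ and $Z$ be independent, each the difference of two independent Poisson variables with mean one, and put $Y=X+\sqrt2Z$. Both $X$ and $Z$ are functions of $Y$, so they are conditionally independent. But \eqref{split} would make one of them a linear function of $Y$, which is false.

For $d\ge2$ and $Q\ne0$ we obtain only part (i) of the theorem. This case is not needed below.
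\end{remark}

\begin{remark}\label{credit}
Since $V(w)/V(0)=\E[\cos\ip wW\mid Y=0]$, Lemma~\ref{squares} shows that the cosines of any two linear forms in $W$ are nonnegatively correlated given $Y=0$. An inequality of this form was proved by Regev and Stephens-Davidowitz \cite{RS} for Gaussian measures on lattices, and a related one by Price \cite{Price} for heat kernels on Abelian Cayley graphs. The factorization \eqref{K} is the one used by Ginibre \cite{Gin} for plane rotators.
\end{remark}

\section{Infinitely divisible Markov processes}

From now on $X=\{X_t\}_{t\in T}$, $T\subseteq\R$, is a real symmetric infinitely divisible process such that each $X_t$ has a bounded density. We first consider stationary processes, for which no regularity in time is assumed.

\begin{theorem}\label{stat}
Let $X$ be stationary, with $T=\Z$ or $T=\R$. Then $X$ is Markov if and only if there is $a\in[-1,1]$, with $a\ge0$ when $T=\R$, such that either $X$ or its time reversal $\{X_{-t}\}$ has the following property:
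\begin{equation}\label{AR}
X_t-a^{t-s}X_s\ \text{ is independent of }\{X_r\}_{r\le s}\qquad\text{whenever }s<t .
\end{equation}
If $a=0$, the variables $X_t$ are independent. If $|a|=1$, then $X_t=a^tX_0$ a.s. If $T=\R$ and $a=e^{-\lambda}\in(0,1)$, then a process satisfying \eqref{AR} has the finite dimensional distributions of
\begin{equation}\label{LOU}
\int_{-\infty}^te^{-\lambda(t-s)}\,dL_s
\end{equation}
for a symmetric L\'evy process $L$.
\end{theorem}

Without stationarity, the direction of the evolution can change, but only once.

\begin{theorem}\label{nonstat}
Let $T=[0,1]$, and suppose that $X$ is continuous in probability and has no Gaussian component. Then $X$ is Markov if and only if there are $\tau\in[0,1]$ and a continuous function $c>0$ with $c(\tau)=1$ such that
\begin{equation}\label{rep}
X_t=c(t)(X_\tau+\Lambda_t),\qquad t\in[0,1],
\end{equation}
where $\Lambda$ has independent increments, $\Lambda_\tau=0$, and $\Lambda$ is independent of $X_\tau$.
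\end{theorem}

We give a corollary and a lemma before proving these theorems. The last step of the corollary is a classical argument for linear processes; compare Weiss \cite{Weiss}.

\begin{corollary}\label{rev}
Let $X$ be as in Theorem~\ref{stat}. If $X$ is Markov and has the same law as its time reversal, then $X$ is Gaussian or $a\in\{-1,0,1\}$.
\end{corollary}

\begin{proof}
Both $X$ and its reversal satisfy \eqref{AR}. Thus $\eta=X_1-aX_0$ is independent of $X_0$, and the forms
\[
X_1=aX_0+\eta,\qquad X_0-aX_1=(1-a^2)X_0-a\eta
\]
are independent. If $0<|a|<1$, the Darmois--Skitovich theorem shows that $X_0$ is Gaussian. By \eqref{AR} and stationarity, all the variables $X_t-a^{t-s}X_s$ are then Gaussian, and so is $X$.
\end{proof}

Call $s\in T$ a \emph{forward time} if there are constants $b(s,t)$, $t>s$, such that the family $\{X_t-b(s,t)X_s\}_{t>s}$ is independent of $\{X_r\}_{r\le s}$. Backward times are defined by reversing the inequalities. A largest element of $T$ is vacuously forward, and a smallest one is vacuously backward.

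\begin{lemma}\label{fb}
The process $X$ is Markov if and only if each $s\in T$ is a forward or a backward time. Moreover, for $s<t$:
\begin{itemize}
\item[(i)] there is at most one $b$ such that $X_t-bX_s$ is independent of $X_s$, and such a $b$ satisfies $\E e^{iuX_t}\le\E e^{iubX_s}$ for all $u\in\R$;
\item[(ii)] if $r<s$ are forward times, then $b(r,t)=b(r,s)b(s,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $b$ and $b'$ both have the property in (i), then computing $\E[e^{iuX_t}\mid X_s]$ in two ways shows that $e^{iu(b-b')X_s}$ is a.s. constant. As $X_s$ has a density, $b=b'$. The inequality follows from independence. For (ii), write
\[
X_t-b(r,s)b(s,t)X_r=\bigl(X_t-b(s,t)X_s\bigr)+b(s,t)\bigl(X_s-b(r,s)X_r\bigr).
\]
The two brackets and $X_r$ are jointly independent, so (i) applies.

At a forward or backward time, the past and the future are clearly conditionally independent given the present. Conversely, let $X$ be Markov, and fix $s$ that is not an extreme point of $T$. Apply Theorem~\ref{main}(ii) with $Y=X_s$ to finitely many past and finitely many future variables. Either the future variables satisfy the forward condition relative to the chosen past ones, or the past variables satisfy the backward condition relative to the chosen future ones. If the first alternative failed for one finite choice and the second for another, both would fail for the union of the two choices. So one alternative holds for all finite choices. By the uniqueness in (i), which also holds for $t<s$, the coefficients do not depend on the choice.
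\end{proof}

\begin{proof}[Proof of Theorem~\ref{stat}]
Condition \eqref{AR} implies the Markov property, and this property is invariant under time reversal.

Conversely, let $X$ be Markov. By Lemma~\ref{fb} and stationarity, all times are forward or all times are backward. Reversing time if necessary, assume the former. Then $b(s,t)=a_{t-s}$, where $a_{s+t}=a_sa_t$.

Write $\E e^{iuX_0}=e^{-\psi(u)}$. By Lemma~\ref{fb}(i), $\psi(a_tu)\le\psi(u)$. If $|a_t|>1$, then $\psi(u)\le\psi(u/a_t^n)\to0$ for every $u$, which is impossible. Hence $|a_t|\le1$. For $T=\Z$ we get $a_t=a_1^t$. For $T=\R$ we have $a_t=a_{t/2}^2\in[0,1]$, so $t\mapsto a_t$ is nonincreasing. It equals $a_1^t$ for rational $t>0$, and therefore for all $t>0$. This proves \eqref{AR} with $a=a_1$.

The variable in \eqref{AR} has characteristic function $\exp\{-\psi(u)+\psi(a^{t-s}u)\}$. Thus $\psi$ and $a$ determine all finite dimensional distributions, and the assertions for $a=0$ and $|a|=1$ follow. If $T=\R$ and $a=e^{-\lambda}\in(0,1)$, the same formula shows that the law of $X_0$ is selfdecomposable. By \cite[Theorem 17.5]{Sato}, such a law is the stationary law of \eqref{LOU} for a L\'evy process $L$ whose distribution is uniquely determined, and hence symmetric. The process \eqref{LOU} satisfies \eqref{AR} with the same $\psi$ and $a$.
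\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonstat}]
If \eqref{rep} holds, then all $t\ge\tau$ are forward times and all $t\le\tau$ are backward times, so $X$ is Markov.

Conversely, let $X$ be Markov, and let $F$ and $B$ be the sets of forward and backward times. By Lemma~\ref{fb}, $F\cup B=[0,1]$. We repeatedly use the fact that independence is preserved under limits in probability. By compactness, it implies that there is $\delta>0$ such that $X_s$ and $X_t$ are not independent whenever $|s-t|<\delta$.

\emph{Step 1: $F$ and $B$ are closed.}
Put $b(s,s)=1$. Let $s_n\in F$ and $s_n\le t_n$, with $s_n\to s$ and $t_n\to t$. The numbers $b_n=b(s_n,t_n)$ are bounded. Indeed, if $|b_n|\to\infty$ along a subsequence, then by Lemma~\ref{fb}(i)
\[
\E e^{iuX_{s_n}}\ge\E e^{iuX_{t_n}/b_n}\to1,
\]
which would give $X_s=0$. For each limit point $b$ of $\{b_n\}$, the variable $X_t-bX_s$ is independent of $X_s$. By uniqueness, $b_n$ converges. Passing to the limit in the defining independence, for finitely many times at once, shows that $s\in F$. It also shows that $b(s,t)$ is continuous in $t\ge s$. The argument for $B$ is the same.

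\emph{Step 2: If $s<t$, $s\in F$ and $t\in B$, then either $X_s$ and $X_t$ are independent, or they are proportional and $s\in B$.}
For some $b$ and $b'$, the variable $\eta=X_t-bX_s$ is independent of $X_s$, and $X_s-b'X_t$ is independent of $X_t$. If $b'=0$, the first alternative holds. Otherwise, $\eta$ has a nonzero coefficient in both of the independent forms
\[
bX_s+\eta\qquad\text{and}\qquad(1-bb')X_s-b'\eta .
\]
So $\eta$ is Gaussian. Since $X$ is symmetric and has no Gaussian component, $\eta=0$. Thus $X_t=bX_s$, with $b\ne0$.

Because $t\in B$, there are constants $a_r$ such that $\{X_r-a_rX_s\}_{r<s}$ is independent of $X_s$. The Markov property at $s$ and \eqref{fact} now give $s\in B$.

\emph{Step 3: There are no $s<t$ with $s\notin B$ and $t\notin F$.}
Suppose that such times exist, and put
\[
t'=\inf\{u\ge s:u\notin F\},\qquad s'=\sup\{r\in[s,t']:r\notin B\}.
\]
By Step 1, $[s',t']\subseteq F\cap B$. Applying Step 2 to pairs of points at distance less than $\delta$, we see that $X_{s'}$ and $X_{t'}$ are proportional. In particular, they are not independent.

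Choose $r_n\notin B$ and $u_n\notin F$ with $r_n\le s'\le t'\le u_n$, $r_n\to s'$ and $u_n\to t'$. Then $r_n\in F$, $u_n\in B$ and $r_n<u_n$. For large $n$, the variables $X_{r_n}$ and $X_{u_n}$ are not independent. Step 2 gives $r_n\in B$, a contradiction.

\emph{Step 4: The representation.}
Let $\tau$ be the supremum of the complement of $F$, with $\tau=0$ if this complement is empty. By Steps 1 and 3, $[0,\tau]\subseteq B$ and $[\tau,1]\subseteq F$.

For $t\ge\tau$ put $c(t)=b(\tau,t)$. This function is continuous by Step 1. For $\tau\le s<t<s+\delta$ we have $b(s,t)\ne0$, so $c$ has no zeros by Lemma~\ref{fb}(ii). Hence $c>0$. For $\tau\le s<t$, the increment
\[
\frac{X_t}{c(t)}-\frac{X_s}{c(s)}=\frac{X_t-b(s,t)X_s}{c(t)}
\]
is independent of $\{X_r\}_{r\le s}$. Define $c$ on $[0,\tau]$ in the same way from the backward coefficients, and put $\Lambda_t=X_t/c(t)-X_\tau$. The increments of $\Lambda$ on $[\tau,1]$ are independent of each other and of $\{X_r\}_{r\le\tau}$. Its increments on $[0,\tau]$ are independent of each other and of $X_\tau$. This proves \eqref{rep}.
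\end{proof}

\section{Symmetric stable Markov processes}\label{stable}

Let $0<\alpha<2$. An S$\alpha$S vector has no Gaussian component. If its coordinates are linearly independent, then its characteristic function is integrable and it has a bounded density. Theorem~\ref{main}(ii) therefore describes every conditional independence relation among finitely many jointly S$\alpha$S variables, once $Y$ is replaced by a basis of the linear span of its coordinates.

An S$\alpha$S random measure $M$ with control measure $m$ is independently scattered and satisfies $\E e^{iuM(I)}=\exp\{-|u|^\alpha m(I)\}$. We can now answer the question from the Introduction.

\begin{corollary}\label{ACSsol}
Let $\{X_t\}_{t\in\R}$ be a stationary S$\alpha$S process, $0<\alpha<2$. It is Markov if and only if one of the following holds:
\begin{itemize}
\item[(i)] $X_t=X_0$ a.s. for every $t$;
\item[(ii)] the variables $X_t$ are independent;
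\item[(iii)] for some $\lambda>0$, $X$ has the finite dimensional distributions of a positive multiple of one of the two processes in \eqref{OU}.
\end{itemize}
A stationary S$\alpha$S sequence is Markov if and only if it, or its time reversal, satisfies $X_n=aX_{n-1}+\eta_n$, where $|a|\le1$ and $\eta_n$ is independent of $\{X_j\}_{j<n}$.
\end{corollary}

\begin{proof}
We may assume that $\E e^{iuX_0}=\exp\{-\sigma^\alpha|u|^\alpha\}$ with $\sigma>0$, so that Theorem~\ref{stat} applies. The values $a=1$ and $a=0$ give (i) and (ii). If $a=e^{-\lambda}\in(0,1)$, then $\sigma(\alpha\lambda)^{1/\alpha}$ times the first process in \eqref{OU} satisfies \eqref{AR} and has the same marginal law as $X$. These two properties determine the finite dimensional distributions. The second process in \eqref{OU} has the law of the time reversal of the first. The last assertion is the case $T=\Z$ of Theorem~\ref{stat}.
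\end{proof}

By Corollary~\ref{rev}, the processes in (iii) are not reversible. Hence there is no nontrivial reversible stationary S$\alpha$S Markov process.

\begin{corollary}\label{general}
Let $\{X_t\}_{t\in[0,1]}$ be an S$\alpha$S process, $0<\alpha<2$, that is continuous in probability, and suppose that no $X_t$ vanishes a.s. It is Markov if and only if it has the finite dimensional distributions of
\begin{equation}\label{cM}
c(t)\,M\bigl([\tau\wedge t,\ \tau\vee t]\bigr),\qquad t\in[0,1].
\end{equation}
Here $\tau\in[0,1]$, $c$ is positive and continuous, and $M$ is an S$\alpha$S random measure whose control measure $m$ is finite and has exactly one atom, at $\tau$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{nonstat}. The process $\Lambda$ in \eqref{rep} is S$\alpha$S, continuous in probability, and has independent increments. So the $\alpha$th powers of the scale parameters of its increments define a finite atomless measure on $[0,1]$. Adding at $\tau$ an atom equal to the $\alpha$th power of the scale parameter of $X_\tau$, we obtain $m$. Conversely, \eqref{cM} has the form \eqref{rep}.
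\end{proof}

\begin{remark}
The process \eqref{cM} has a c\`adl\`ag version. Up to null sets, its kernel is $c(t)\mathbf 1_{\{t\ge s\}}$ for $s>\tau$, $c(t)\mathbf 1_{\{t<s\}}$ for $s<\tau$, and $c(t)$ for $s=\tau$. By \cite[Corollary 4.1]{BR}, its LePage series converges uniformly a.s., and its jumps are exactly the jumps of the terms. The paths of a stable Markov process as in Corollary~\ref{general} are therefore sums of multiples of one deterministic function, each switched on or off at most once. They are continuous only if $m$ is concentrated at $\tau$, in which case $X_t=c(t)X_\tau$.
\end{remark}

\begin{remark}
Corollary~\ref{ACSsol} has the same form as the classification of stationary max-stable Markov processes in \cite{DE}, where max-autoregressive processes and their time reversals appear. For sums, symmetry is essential to the general result. The sum of the squares of two independent copies of a stationary Gaussian Ornstein--Uhlenbeck process is a stationary infinitely divisible Markov process \cite{SW} with exponential marginals. It is reversible and has continuous paths, but it is not of the type described in Theorem~\ref{stat}.
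\end{remark}

\end{document}
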